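\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\begin{document}

\title[Endpoint multiplier theorems]{Endpoint Fourier multiplier theorems on a vector-valued function space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $0<p,q\le\infty$ we determine the Lorentz-Sobolev spaces $X=L^{r,u}_s$, $1<r<\infty$, and the Besov spaces $X=B^{s,u}_r$, $1\le r\le\infty$, for which
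$$\big\|\{(m_k\wh{f_k})^\vee\}_{k\in\zz}\big\|_{L^p(\ell^q)}\lesssim\sup_{l\in\zz}\|m_l(2^l\cdot)\|_X\big\|\{f_k\}_{k\in\zz}\big\|_{L^p(\ell^q)},\qquad f_k\in\EE(A2^k).$$
This settles the endpoints of a theorem of Park. For instance, if $1<p<\infty$, $1\le q\le\infty$ and $\max(|d/p-d/2|,|d/q-d/2|)<s<d$, then the inequality holds for $X=L_s^{d/s,u}$ if and only if $u\le1$ and $s>|d/p-d/q|$. In every case where $B_r^{d/r,1}$ has the critical smoothness but fails, we characterize the weights that restore the inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

We write $\wh f(\xi)=\int_{\rd}f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ and $T_mf:=(m\wh f)^\vee$. A multiplier theorem of H\"ormander type bounds $T_m$ in terms of
$$\sup_{l\in\zz}\big\|m(2^l\cdot)\wh\phi\big\|_X,$$
where $\phi$ is a Littlewood-Paley function and $X$ measures smoothness. H\"ormander \cite{Ho} used the Sobolev space $X=L^2_s$ with $s>d/2$. For boundedness on a single $L^p$, $1<p<\infty$, one may take $X=L^r_s$ with $s>|d/p-d/2|$ and $r>d/s$; see Calder\'on and Torchinsky \cite{CT} and Grafakos, He, Honz\'ik, and Nguyen \cite{GHHN}. Slav\'ikov\'a \cite{Sl} showed that $s=|d/p-d/2|$ is not allowed. Grafakos and Slav\'ikov\'a \cite{GS} reached $r=d/s$ with the Lorentz-Sobolev space $L_s^{d/s,1}$, and Grafakos and Park \cite{GP} obtained the analogue on $H^p$, $0<p<1$. Endpoint results with Besov spaces go back to Baernstein and Sawyer \cite{BS} and Seeger \cite{Se1,Se2,Se3}; see also \cite[Appendix A]{ST}.

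We are concerned with the vector-valued form of the problem, which originates in Triebel \cite[2.4.9]{Tr}. Let $\EE(R)$ be the set of tempered distributions with Fourier support in $\{|\xi|\le2R\}$. For $0<p<\infty$, and for $p=q=\infty$, let $\|\cdot\|_{p,q}$ be the quasi-norm of $L^p(\ell^q)$. For $0<q<p=\infty$ we use the Triebel-Lizorkin convention
$$\|\{f_k\}\|_{\infty,q}:=\sup_{P\text{ dyadic}}\Big(\frac1{|P|}\int_P\sum_{k\ge-\log_2\ell(P)}|f_k(x)|^qdx\Big)^{1/q}.$$
We call $X$ \emph{$(p,q)$-admissible} if, for every $A>0$,
\begin{equation}\label{main}
\|\{T_{m_k}f_k\}\|_{p,q}\lesssim_A\sup_{l\in\zz}\|m_l(2^l\cdot)\|_X\,\|\{f_k\}\|_{p,q}
\end{equation}
for all $m_k\in X$ and all finite sequences of Schwartz functions $f_k\in\EE(A2^k)$. We explain in Section \ref{maxsec} that one value of $A$ suffices and that \eqref{main} then extends to arbitrary $f_k\in\EE(A2^k)$. With the convention $p'=\infty$ for $p\le1$, put
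$$\rho:=\min(1,p,q),\qquad t:=\min(p,q,p',q'),\qquad\delta:=|1/p-1/q|,$$
$$s_1:=\frac dt-\frac d2=\max\Big(\Big|\frac dp-\frac d2\Big|,\Big|\frac dq-\frac d2\Big|\Big),\qquad s_2=s_2(r):=\frac dr+\frac d\rho-d.$$
The starting point of this paper is the main theorem of Park \cite{Park}.

\begin{theoremA}
Let $0<p<\infty$, $0<q\le\infty$, and $s_1<s<d/\rho$. Then $L^r_s$ is $(p,q)$-admissible if $r>\tau:=d/(s-d/\rho+d)$, and it is not if $r=\tau$.
\end{theoremA}

Note that $r=\tau$ means $s=s_2$. The closest endpoint results that we know of are the Herz space theorems in \cite{ParkH}. By the Hausdorff-Young inequality they contain the following statement.

\begin{theoremB}
Let $1\le r\le2$, $s=s_2$, and $u\le\rho$. Suppose that $p=q$, or $\rho<1$, or $1<p<\infty$ and $\delta<1/r$. Then $\sup_l\|m(2^l\cdot)\wh\phi\|_{B^{s,u}_r}<\infty$ implies that $T_m$ is bounded on $\dot F^{0,q}_p$.
\end{theoremB}

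Park also proved that these conditions are sharp for Herz spaces, and hence for $B_2^{s,u}$, except that he left the case $p=\infty$, $q<1$ open. A Herz condition is a condition on the size of the kernel. It therefore says nothing about the range $s<d/2$ of Theorem A, where the kernels need not be integrable.

Our first result gives the complete answer in the Lorentz-Sobolev scale. The spaces are defined in Section \ref{prelim}.

\begin{theorem}\label{lorentz}
Let $0<p,q,u\le\infty$, $1<r<\infty$, and $s\in\rr$. Then $L^{r,u}_s$ is $(p,q)$-admissible if and only if either $s>\max(s_1,s_2)$, or
$$s=s_2>s_1,\qquad u\le\rho,$$
and at least one of the following holds:
$$\text{\rm(i)}\ \ p=q;\qquad\text{\rm(ii)}\ \ \rho<1;\qquad\text{\rm(iii)}\ \ 1<p<\infty\ \text{ and }\ s>|d/p-d/q|.$$
\end{theorem}

So the theorem of Grafakos and Slav\'ikov\'a does not extend to the whole range of Theorem A. If $p=4/3$ and $q=4$, then Theorem A holds for $s>d/4$, but no space $L_s^{d/s,u}$ is admissible until $s>d/2$. We deduce Theorem \ref{lorentz} from its counterpart for Besov spaces, in which the line $s=s_1$ is also attained.

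\begin{theorem}\label{besov}
Let $0<p,q,u\le\infty$, $1\le r\le\infty$, and $s\in\rr$. Then $B^{s,u}_r$ is $(p,q)$-admissible if and only if one of the following holds:
\begin{enumerate}
\item $s>\max(s_1,s_2)$;
\item $s=s_1>s_2$ and $u\le t$;
\item $s=s_2\ge s_1$, $u\le\rho$, and in addition $p=q$, or $\rho<1$, or
$$1<p<\infty\quad\text{and}\quad s>\max\big(|d/p-d/q|,|d/p-d/2|\big).$$
\end{enumerate}
\end{theorem}

The exceptions in (3) occur only for $p,q\ge1$ and $p\ne q$, where $s=d/r$. In those cases we find the exact substitute. By a \emph{weight} we mean a positive sequence $w=\{w_j\}_{j\ge0}$ with $w_j\le w_{j+1}\le Cw_j$. Put
$$\beta:=\begin{cases}0&\text{if }p\in\{1,\infty\}\text{ or }|1/p-1/2|=1/r,\\1/r&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{weighted}
Let $1\le p,q\le\infty$, $p\ne q$, $r\ge1$, $d/r\ge s_1$, and $0<u\le1$. For a weight $w$, the space $B_r^{d/r,u}(w)$ is $(p,q)$-admissible if and only if
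\begin{equation}\label{wcond}
\sum_{j=0}^\infty\big((1+j)^\beta w_j\big)^{-1/\delta}<\infty.
\end{equation}
\end{theorem}

For $r\le2$, the sufficiency of $\sum_jw_j^{-1/\delta}<\infty$ on Triebel-Lizorkin spaces follows from \cite{BS,Se3}; see \cite[Section 4]{ParkH}. Theorem \ref{weighted} covers every $r$ and shows that this condition is the right one exactly when $\beta=0$. We do not determine the admissible weights for $u>1$.

\begin{corollary}\label{logcor}
Let $1\le p,q\le\infty$, $p\ne q$, $s_1<s<d$, $r=d/s$, and $\gamma\ge0$. Then $L_s^{r,1}(\log L)^\gamma$ is $(p,q)$-admissible if and only if $\gamma>\delta-\beta$.
\end{corollary}

All of these characterizations hold for a single multiplier as well.

\begin{corollary}\label{TLcor}
Let $\alpha\in\rr$ and let $X$ be any of the above spaces. Then $X$ is $(p,q)$-admissible if and only if
$$\|T_mf\|_{\dot F_p^{\alpha,q}}\lesssim\sup_{l\in\zz}\big\|m(2^l\cdot)\wh\phi\big\|_X\|f\|_{\dot F_p^{\alpha,q}}$$
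for all tempered distributions $m$ and all $f$ with $\wh f\in C_c^\infty(\rd\setminus\{0\})$.
\end{corollary}

We claim no novelty for the part of Theorem \ref{besov} covered by \cite{ParkH} or for its classical case $q=2$. Two statements in the literature, which we quote from their arXiv versions, have to be restricted in view of Theorem \ref{lorentz}. The Lorentz-Sobolev estimate in \cite[Theorem 1.1]{GP} is stated also for $H^1$, where it fails. The estimate for $p=\infty$ in \cite[Theorem 1.2]{Park} needs the extra hypothesis $s>d/2$ when $1<q<\infty$. We use neither statement, and Theorem A is reproved here.

Our proofs replace pointwise bounds for the kernel by local $L^a\to L^b$ estimates for its dyadic pieces. A change of density converts these into vector-valued estimates with explicit constants (Lemma \ref{keyone}), and a telescoping argument on the dyadic tree sums the pieces on the line $s=s_1$ (Lemma \ref{keytwo}). We combine the frequencies through an atomic decomposition of Frazier-Jawerth type \cite{FJ}, separating the pieces that are shorter than an atom from those that are longer. This separation is familiar from \cite{BS,Se3,PRS,ParkH}. The necessity of the conditions uses an idea of Christ and Seeger \cite{CS} together with Fej\'er and Rudin-Shapiro polynomials.

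\medskip
{\bf Basic setting :}
Fix $A>0$. Let $\Psi$ be an even Schwartz function such that $\wh\Psi$ has compact support and equals $1$ on $\{|\xi|\le3A\}$, and let $\Psi_k:=2^{kd}\Psi(2^k\cdot)$. Choose $\vartheta\in C_c^\infty$ supported in $\{|x|\le1/2\}$ with $\wh\vartheta\ne0$ on $\{|\xi|\le4A\}$, and $\chi\in C_c^\infty$ with $\chi\wh\vartheta=1$ on $\{|\xi|\le3A\}$. Using the projections $\Delta_j$ of Section \ref{prelim}, set
$$\mu_{k,j}:=\Delta_{j-2}\big(\chi\,m_k(2^k\cdot)\big)\quad(j\ge2),\qquad\mu_{k,0}=\mu_{k,1}:=0,\qquad\alpha_{k,j}:=2^{js}\|\mu_{k,j}\|_r.$$
Let $T_{k,j}$ be the operator with multiplier $(\wh\vartheta\mu_{k,j})(2^{-k}\cdot)$. Since $\mu_{k,j}^\vee$ is supported in $\{|x|\le2^{j-1}\}$, the kernel $K_{k,j}$ of $T_{k,j}$ is a smooth function supported in $\{|x|\le2^{j-k}\}$. For Schwartz $f_k\in\EE(A2^k)$ we have $T_{m_k}f_k=\sum_jT_{k,j}f_k$ pointwise, and by \eqref{cutoff} below,
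$$\|\{w_j\alpha_{k,j}\}_j\|_{\ell^u}\lesssim\|m_k(2^k\cdot)\|_{B^{s,u}_r(w)}.$$
By Fatou's lemma it is enough to prove uniform bounds for finite sums in $j$. In Sections \ref{keysec}--\ref{besovsec}, therefore, $\{\mu_{k,j}\}$ is any finite family in $L^r$ with the stated support property, and $T_k:=\sum_jT_{k,j}$.

\medskip
Section \ref{prelim} collects definitions and the atomic decomposition, and Section \ref{dualsec} deals with duality. Section \ref{keysec} contains the two key lemmas. The sufficiency in Theorems \ref{weighted} and \ref{besov} is proved in Sections \ref{weightsec} and \ref{besovsec}, and the necessity in Section \ref{necsec}. Theorem \ref{lorentz} and the corollaries are derived in Section \ref{lastsec}.

\medskip
{\bf Notations :}
$\DD_n$ is the set of half-open dyadic cubes of side length $2^{-n}$, and $n(Q):=n$ for $Q\in\DD_n$. The concentric triple of $Q$ is $3Q$. We write $\|\cdot\|_v$ for the quasi-norm of $L^v$ or $\ell^v$, and $\langle h\rangle_{v,Q}:=|Q|^{-1/v}\|h\one_Q\|_v$. The usual modifications are understood when an exponent is infinite.

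\section{Preliminaries}\label{prelim}

\subsection{Function spaces}
Let $\Phi_0$ be an even Schwartz function with $\wh{\Phi_0}=1$ on $\{|\xi|\le5/4\}$ and $\wh{\Phi_0}=0$ on $\{|\xi|\ge3/2\}$. Put $\wh\phi:=\wh{\Phi_0}-\wh{\Phi_0}(2\cdot)$ and $\phi_k:=2^{kd}\phi(2^k\cdot)$. Then $\|f\|_{\dot F^{\alpha,q}_p}:=\|\{2^{\alpha k}\phi_k*f\}\|_{p,q}$. With $\Delta_0m:=\Phi_0*m$ and $\Delta_jm:=\phi_j*m$ for $j\ge1$, we define
$$\|m\|_{B^{s,u}_r(w)}:=\big\|\{2^{js}w_j\|\Delta_jm\|_r\}_{j\ge0}\big\|_{\ell^u},$$
and we omit $w$ when $w\equiv1$. If $g=(I-\Delta)^{s/2}m$ and $g^*$ is its decreasing rearrangement, then
$$\|m\|_{L_s^{r,u}}:=\|g\|_{L^{r,u}},\qquad\|m\|_{L_s^{r,1}(\log L)^\gamma}:=\int_0^\infty y^{1/r}\Big(1+\log_+\frac1y\Big)^\gamma g^*(y)\frac{dy}y,$$
and $L_s^r=L_s^{r,r}$.

Each of these spaces $X$ is invariant under translations and under $m\mapsto m(-\cdot)$. Moreover,
\begin{equation}\label{cutoff}
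\|m(2\cdot)\|_X+\|\chi m\|_X\lesssim_\chi\|m\|_X\qquad\text{for every }\chi\in C_c^\infty.
\end{equation}
For Besov spaces the bound for $\chi m$ follows from the standard estimate $\|\Delta_j(\chi\Delta_im)\|_r\lesssim_M2^{-M|i-j|}\|\Delta_im\|_r$. For the other spaces \eqref{cutoff} follows by interpolation \cite{BSh} from the classical case $X=L^r_s$. Since multiplication by $\chi$ maps $L^{r_1}_s$ to $L^{r_0}_s$ for $1<r_0\le r_1<\infty$, and $B^{s,2}_{r_1}\hookrightarrow L^{r_1}_s$ for $2\le r_1<\infty$, we also have
\begin{equation}\label{local}
\|\chi m\|_{L^{r,u}_s}\lesssim\|m\|_{B^{s,2}_{r_1}},\qquad\max(2,r)<r_1<\infty.
\end{equation}
We will use the embeddings of Franke-Jawerth type \cite[Theorems 1.1 and 1.2]{ST}
\begin{equation}\label{FrJa}
B_{r_0}^{s-d/r+d/r_0,u}\hookrightarrow L_s^{r,u}\hookrightarrow B_{r_1}^{s-d/r+d/r_1,u},\qquad1\le r_0<r<r_1<\infty,
\end{equation}
and the following variant, which is proved in the Appendix:
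\begin{equation}\label{logemb}
L_{d/r}^{r,1}(\log L)^\gamma\hookrightarrow B_{r_1}^{d/r_1,1}(w),\qquad w_j=(1+j)^\gamma,\quad1<r<r_1<\infty.
\end{equation}

\subsection{Maximal inequalities}\label{maxsec}
Let $\MM$ be the uncentered Hardy-Littlewood maximal operator over cubes, and $\MM_ah:=(\MM|h|^a)^{1/a}$. Then
\begin{equation}\label{HL}
\|\MM_ah\|_v\le\Big(\frac{C_d\,v}{v-a}\Big)^{1/a}\|h\|_v,\qquad a<v<\infty.
\end{equation}
By Fefferman and Stein \cite{FS}, $\MM$ acts boundedly on $L^v(\ell^q)$ for $1<v<\infty$ and $1<q\le\infty$. Put
$$S_nh:=\sum_{Q\in\DD_n}\big(\sup_Q|h|\big)\one_Q.$$
The function $S_kf_k$ is dominated by the Peetre maximal function of $f_k$. Hence, by \cite{Pe} for $p<\infty$ and by \cite{ParkM} for $p=\infty$,
\begin{equation}\label{peetre}
\|\{S_kf_k\}\|_{p,q}\lesssim_A\|\{f_k\}\|_{p,q},\qquad f_k\in\EE(A2^k),\quad0<p,q\le\infty.
\end{equation}
In particular,
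\begin{equation}\label{sup}
\sup_k\|f_k\|_\infty\le\|\{S_kf_k\}\|_{\infty,q}\lesssim\|\{f_k\}\|_{\infty,q}.
\end{equation}

If \eqref{main} holds for $A$, then it holds for $2A$. To see this, apply it to $m_k(2\cdot)$ and $f_k(\cdot/2)$ and use \eqref{cutoff}; when $p=\infty$, the dilation adds one term to the sum over $k$, and \eqref{sup} controls that term. So \eqref{main} for one $A$ implies admissibility.

Fix a Schwartz function $\zeta$ with $\wh\zeta$ supported in $(-1,1)^d$ and $\sum_{z\in\zz^d}\wh\zeta(\cdot+z)=1$. Then $\wh\zeta(0)=\zeta(0)=1$, and $\zeta$ vanishes on $\zz^d\setminus\{0\}$. A general $f_k\in\EE(A2^k)\cap L^p$ is approximated by the Schwartz functions $\zeta(\epsilon\cdot)f_k$. Their images under $T_{m_k}$ converge in $L^p$ if $p<\infty$. They converge pointwise if $p=\infty$, since the localized kernel is then integrable by \eqref{main}. Thus \eqref{main} extends to arbitrary sequences by Fatou's lemma.

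\subsection{Atomic decomposition}
The following version of the decomposition in \cite{FJ} is convenient because it is made by cutting the functions pointwise.

\begin{lemma}\label{atoms}
Let $0<q\le\infty$, let $\{f_k\}$ be a finite sequence of bounded functions, and let $G:=\|\{S_kf_k\}\|_{\ell^q}$. There are a locally finite family $\WW$ of dyadic cubes, numbers $\lambda_W>0$, and decompositions $f_k=\sum_{W\in\WW}f_k^W$ such that
\begin{enumerate}
\item $f_k^W$ vanishes outside $W$, and $f_k^W=0$ for $k<n(W)$;
\item $\|\{S_kf_k^W\}_k\|_{\ell^q}\le\lambda_W$ pointwise;
\item $\sum_W\lambda_W^v\one_W\lesssim_vG^v$ for every $0<v<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_n:=\|\{S_kf_k\}_{k\le n}\|_{\ell^q}$. Let $\lambda_n(x)$ be the least number in $\{0\}\cup2^{\zz}$ that is at least $G_n(x)$. The functions $\lambda_n$ increase with $n$ and are constant on the cubes of $\DD_n$. Let $\WW$ consist of the cubes $W\in\DD_n$, $n\in\zz$, on which $\lambda_n>\lambda_{n-1}$, and let $\lambda_W$ be the value of $\lambda_n$ on $W$. For $k\ge n(W)$ put
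$$f_k^W:=f_k\one_{W\cap\{\lambda_k=\lambda_W\}}.$$
If $f_k(x)\ne0$, then exactly one $n\le k$ satisfies $\lambda_{n-1}(x)<\lambda_n(x)=\lambda_k(x)$. Hence $f_k=\sum_Wf_k^W$. The set $W\cap\{\lambda_k=\lambda_W\}$ is a union of cubes of $\DD_k$, and $G_k\le\lambda_W$ on it; this gives (2). The numbers $\lambda_W$ with $W\ni x$ are distinct powers of $2$ not exceeding $2G(x)$, which gives (3).
\end{proof}

\begin{lemma}\label{blocks}
In the situation of Lemma \ref{atoms}, let $0<v<q$. Suppose that the sequences $F^W=\{F^W_k\}_k$ are supported in $3W$ and that $\|F^W\|_{L^q(\ell^q)}\lesssim\lambda_W|W|^{1/q}$. Then $\|\sum_WF^W\|_{L^v(\ell^q)}\lesssim\|G\|_v$.
\end{lemma}

\begin{proof}
If $v\le1$, the $v$-triangle inequality and H\"older's inequality bound the $v$-th power of the left side by a constant times $\sum_W\lambda_W^v|W|\lesssim\|G\|_v^v$. If $v>1$ and $0\le g\in L^{v'}$, then
$$\sum_W\int\|F^W\|_{\ell^q}\,g\lesssim\sum_W\lambda_W|W|\langle g\rangle_{q',3W}\le\int\sum_W\lambda_W\one_W\,\MM_{q'}g\lesssim\|G\|_v\|g\|_{v'},$$
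because $q'<v'$.
\end{proof}

\section{Dualization}\label{dualsec}

\begin{lemma}\label{duality}
Let $1\le p,q\le\infty$. If $X$ is $(p',q')$-admissible, then it is $(p,q)$-admissible.
\end{lemma}

\begin{proof}
For finite sequences $f_k,g_k\in\EE(A2^k)$ we have
\begin{equation}\label{pairing}
\sum_k\int|f_kg_k|\lesssim\|\{f_k\}\|_{p,q}\|\{g_k\}\|_{p',q'}.
\end{equation}
This is H\"older's inequality if $1<p<\infty$ or $p=q$. By symmetry only $p=1<q$ remains. In that case Lemma \ref{atoms} bounds the left side by $\sum_W\lambda_W|W|\,\|\{g_k\}\|_{\infty,q'}$, and \eqref{peetre} applies.

Let $F_k:=T_{m_k}f_k$. Then $\|\{F_k\}\|_{p,q}$ is the supremum of $|\sum_k\int F_kh_k|$ over finite sequences of bounded, compactly supported functions $h_k$, normalized as follows. If $p<\infty$ or $p=q$, then $\{h_k\}$ lies in the unit ball of the ordinary Lebesgue space $L^{p'}(\ell^{q'})$. If $q<p=\infty$, then for some dyadic cube $P$ the $h_k$ are supported in $P$, vanish for $k<n(P)$, and satisfy $\|\{h_k\}\|_{L^{q'}(\ell^{q'})}\le|P|^{-1/q}$.

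Put $g_k:=\Psi_k*h_k$. We claim that $\|\{g_k\}\|_{p',q'}\lesssim1$. For $p=q$ this is Young's inequality. For $1<p<\infty$ it follows from the Fefferman-Stein inequality, or from its dual if $q'=1$. For the other cases, Schur's test gives
$$\|\one_{P'}\Psi_k*(\one_Ph)\|_{q'}\lesssim\big(1+2^n\operatorname{dist}(P,P')\big)^{-d-1}\|\one_Ph\|_{q'},\qquad P,P'\in\DD_n,\quad k\ge n.$$
If $p=1$, we take the $\ell^{q'}$ norm in $k\ge n$ and sum over $P$. If $p=\infty$, we take the same norm, use H\"older's inequality on $P'$, and sum over $P'$. This proves the claim.

Finally, $\int F_kh_k=\int F_kg_k=\int f_k\,T_{m_k(-\cdot)}g_k$. The lemma follows from \eqref{pairing} and the $(p',q')$-admissibility of $X$.
\end{proof}

For $p,q\ge1$, the numbers $\rho,t,\delta,\beta,s_1,s_2$ do not change when $(p,q)$ is replaced by $(p',q')$.

\section{The Key Lemmas}\label{keysec}

For $1\le a\le b\le\infty$ let
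$$e(a,b):=\max\Big(\frac1r,\ \frac1a-\frac1b,\ \frac1a-\frac12,\ \frac12-\frac1b\Big).$$
We first observe that, uniformly in $a$ and $b$,
\begin{equation}\label{ab}
\langle T_{k,j}h\rangle_{b,Q}\lesssim2^{jd\,e(a,b)}\|\mu_{k,j}\|_r\langle h\rangle_{a,3Q},\qquad Q\in\DD_{k-j}.
\end{equation}
By scaling we may take $k=0$. Replacing $(a,b)$ by $(\min(a,2),\max(b,2))$ does not change $e(a,b)$, so we may also take $a\le2\le b$. Let $1/v=1/a-1/b$. The Hausdorff-Young and H\"older inequalities give $\|T_{0,j}h\|_b\le\|\wh\vartheta\mu_{0,j}\|_v\|h\|_a$. If $v\le r$, then $\|\wh\vartheta\mu_{0,j}\|_v\lesssim\|\mu_{0,j}\|_r$ by H\"older's inequality. If $v>r$, then $\|\wh\vartheta\mu_{0,j}\|_v\lesssim2^{jd(1/r-1/v)}\|\mu_{0,j}\|_r$ by Bernstein's inequality. Since $T_{0,j}h=T_{0,j}(h\one_{3Q})$ on $Q$, we obtain \eqref{ab}. Taking $a=b=v$ and summing over $Q$, we get
\begin{equation}\label{vv}
\|T_{k,j}\|_{L^v\to L^v}\lesssim2^{jd\max(1/r,|1/v-1/2|)}\|\mu_{k,j}\|_r,\qquad1\le v\le\infty.
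\end{equation}

The first key lemma is used on the line $s=d/r$. It needs no assumption on Fourier supports.

\begin{lemma}\label{keyone}
Let $s=d/r$ and $\sum_j\alpha_{k,j}\le1$ for all $k$. Suppose that $1\le a<b\le\infty$ and $e(a,b)=1/r$. Then
\begin{align}
\|\{T_kg_k\}\|_{L^{a,\infty}(\ell^b)}&\lesssim_{a,b}\|\{g_k\}\|_{L^a(\ell^b)},\label{weak}\\
\|\{T_kg_k\}\|_{L^v(\ell^b)}&\lesssim\Big(\frac v{v-a}\Big)^{1/a-1/b}\|\{g_k\}\|_{L^v(\ell^b)},\qquad a<v<b,\label{strong}
\end{align}
and the constant in \eqref{strong} does not depend on $a,b,v$.
\end{lemma}

\begin{proof}
Let $G:=\|\{g_k\}\|_{\ell^b}$, $F:=\|\{T_kg_k\}\|_{\ell^b}$, and $V:=\MM_aG$. If $b=\infty$, then \eqref{ab} gives $F\lesssim V$, and both claims follow. Let $b<\infty$ and $a\le v<b$. By H\"older's inequality,
$$\langle g_k\rangle_{a,3Q}^b\le\langle G\rangle_{a,3Q}^{b-a}\frac1{|3Q|}\int_{3Q}|g_k|^bG^{a-b},$$
where the integrand is read as $0$ where $G=0$. Since $V\ge\langle G\rangle_{a,3Q}$ on $3Q$, it follows from \eqref{ab} that for $Q\in\DD_{k-j}$,
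\begin{align*}
\int_Q|T_{k,j}g_k|^bV^{v-b}&\le C^b\alpha_{k,j}^b\langle G\rangle_{a,3Q}^{v-a}\int_{3Q}|g_k|^bG^{a-b}\\
&\le C^b\alpha_{k,j}^b\int_{3Q}|g_k|^bG^{a-b}V^{v-a}.
\end{align*}
By convexity, $|T_kg_k|^b\le\sum_j\alpha_{k,j}^{1-b}|T_{k,j}g_k|^b$, where terms with $\alpha_{k,j}=0$ are omitted. Summing over $Q$, $j$, and $k$, we arrive at
\begin{equation}\label{density}
\int F^bV^{v-b}\le C^b\int G^aV^{v-a}.
\end{equation}
With $v=a$ this gives
$$|\{F>\lambda\}|\le|\{V>\lambda\}|+\lambda^{-a}\int F^bV^{a-b}\lesssim\lambda^{-a}\int G^a,$$
which is \eqref{weak}. With $v>a$, two applications of H\"older's inequality give
$$\|F\|_v\le\Big(\int F^bV^{v-b}\Big)^{1/b}\|V\|_v^{1-v/b}\le C\|G\|_v^{a/b}\|V\|_v^{1-a/b}.$$
Now \eqref{strong} follows from \eqref{HL}.
\end{proof}

The second key lemma is used on the line $s=s_1$. The triangle inequality would prove it with $\ell^1$ in place of $\ell^t$.

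\begin{lemma}\label{keytwo}
Let $1\le t<2$, $1/r<1/t-1/2$, and $1/a=1/2+1/r$, so that $t<a\le2$. Let $\nu_j\in L^r$, $j\ge l$, be finitely many functions with $\nu_j^\vee$ supported in $\{|x|\le2^j\}$, and put $\alpha_j:=2^{jd(1/t-1/2)}\|\nu_j\|_r$. Then
$$\Big\|\sum_{j\ge l}T_{\nu_j}h\Big\|_t\lesssim\|\{\alpha_j\}\|_{\ell^t}\Big(\sum_{Q\in\DD_{-l}}\|h\one_Q\|_a^t\Big)^{1/t}.$$
\end{lemma}

\begin{proof}
Let $x_Q:=\|h\one_Q\|_a$ and $X_j:=\sum_{Q\in\DD_{-j}}x_Q^t$. Since $t<a$, the sequence $X_j$ is nonincreasing. For $Q\in\DD_{-j}$, the function $T_{\nu_j}(h\one_Q)$ is supported in $3Q$, and its $L^2$ norm is at most $\|\nu_j\|_rx_Q$. If $t=1$, the lemma follows from the Cauchy-Schwarz inequality.

Let $t>1$ and $\|g\|_{t'}=1$. Put
$$y_Q:=|Q|^{-1/t}\int_Q\MM_2g,\qquad Y_j:=\sum_{Q\in\DD_{-j}}y_Q^{t'},\qquad Z_j:=\sum_{Q\in\DD_{-j}}x_Qy_Q.$$
By H\"older's inequality, $Y_j$ is nonincreasing and $Y_l\le\|\MM_2g\|_{t'}^{t'}\lesssim1$, since $t'>2$. Moreover $\|g\one_{3Q}\|_2\lesssim|Q|^{1/t-1/2}y_Q$, so that $|\int gT_{\nu_j}h|\lesssim\alpha_jZ_j$. It is therefore enough to prove
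\begin{equation}\label{Z}
\|\{Z_j\}_{j\ge l}\|_{\ell^{t'}}\lesssim X_l^{1/t}Y_l^{1/t'}.
\end{equation}

Let $n:=2^d$ and fix $\kappa$ with $n^{-1/t'}<\kappa<1$. For $x,y\in[0,\infty)^n$ define the nonnegative quantities
$$D(x):=\|x\|_t^t-\|x\|_a^t,\qquad D'(y):=\|y\|_{t'}^{t'}-\big(n^{-1/t}\|y\|_1\big)^{t'}.$$
We claim that
\begin{equation}\label{compact}
\langle x,y\rangle\le\kappa\|x\|_a\,n^{-1/t}\|y\|_1+CD(x)^{1/t}\|y\|_{t'}+C\|x\|_tD'(y)^{1/t'}.
\end{equation}
By homogeneity assume $\|x\|_t=\|y\|_{t'}=1$. If $D(x)=D'(y)=0$, then $x$ is a coordinate vector and $y$ is constant. In that case $\langle x,y\rangle=n^{-1/t'}<\kappa=\kappa\|x\|_an^{-1/t}\|y\|_1$. So $D(x)+D'(y)$ has a positive minimum on the compact set where $\langle x,y\rangle\ge\kappa\|x\|_an^{-1/t}\|y\|_1$, and \eqref{compact} follows.

Apply \eqref{compact} to the vectors $x=(x_{Q'})$ and $y=(y_{Q'})$ indexed by the children $Q'$ of a cube $Q\in\DD_{-j-1}$. Then $\|x\|_a=x_Q$ and $n^{-1/t}\|y\|_1=y_Q$. Summing over $Q$ and using H\"older's inequality, we find
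$$Z_j\le\kappa Z_{j+1}+C\varepsilon_j,\qquad\varepsilon_j:=(X_j-X_{j+1})^{1/t}Y_l^{1/t'}+X_l^{1/t}(Y_j-Y_{j+1})^{1/t'}.$$
The sequence $Z_j$ is bounded by $X_l^{1/t}Y_l^{1/t'}$, so iteration gives $Z_j\le C\sum_{i\ge0}\kappa^i\varepsilon_{j+i}$. Since $\ell^t\subset\ell^{t'}$, telescoping shows that $\|\{\varepsilon_j\}\|_{\ell^{t'}}\le2X_l^{1/t}Y_l^{1/t'}$. This proves \eqref{Z}.
\end{proof}

\section{Proof of Theorem \ref{weighted}: sufficiency}\label{weightsec}

By Lemma \ref{duality} we may assume $1\le p<q\le\infty$, and we may take $u=1$. Here $s=d/r\ge s_1$, so
\begin{equation}\label{range}
|1/p-1/2|\le1/r,\qquad|1/q-1/2|\le1/r.
\end{equation}
Put $\Sigma_N:=\sum_{j=0}^N(1+j)^{-\beta/\delta}$. We begin with multipliers that have only $N+1$ dyadic pieces.

\begin{proposition}\label{trunc}
Suppose that $\sum_j\alpha_{k,j}\le1$ for all $k$ and that $\mu_{k,j}=0$ for $j>N$. Then, for $f_k\in\EE(A2^k)$,
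$$\|\{T_kf_k\}\|_{p,q}\lesssim\Sigma_N^\delta\|\{f_k\}\|_{p,q}.$$
\end{proposition}

\begin{proof}
We may assume $N\ge2$. By \eqref{vv} and \eqref{range}, the $T_k$ are uniformly bounded on $L^p$ and on $L^q$.

Let $\{f_k\}$ be any finite sequence of bounded functions, and apply Lemma \ref{atoms}. Write $f_k=f_k'+f_k''$, where $f_k'$ is the sum of the $f_k^W$ with $k\ge n(W)+N$. For these terms $T_kf_k^W$ is supported in $3W$. Lemma \ref{blocks} therefore gives
\begin{equation}\label{fprime}
\|\{T_kf_k'\}\|_{L^v(\ell^q)}\lesssim\|G\|_v,\qquad1\le v<q.
\end{equation}
Each $W$ contributes to $f_k''$ for at most $N$ values of $k$. Hence
\begin{equation}\label{fsecond}
\|\{f_k''\}\|_{\ell^b}\le N^{1/b-1/q}\sum_W\lambda_W\one_W\lesssim N^{1/b-1/q}G,\qquad1\le b\le q.
\end{equation}
If $f_k\in\EE(A2^k)$, then $\|G\|_p\lesssim\|\{f_k\}\|_{p,q}$ by \eqref{peetre}.

{\bf Case 1: $\beta=0$.} Here $\Sigma_N^\delta\approx N^\delta$. By \eqref{fsecond} with $b=p$,
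$$\|\{T_kf_k''\}\|_{L^p(\ell^q)}\le\|\{T_kf_k''\}\|_{L^p(\ell^p)}\lesssim N^\delta\|G\|_p.$$
Together with \eqref{fprime}, this is the required bound.

In the other cases $\beta=1/r$. Then $p>1$ and $1/p-1/2<1/r$, so that every $a$ close to $p$ satisfies $a>1$ and $1/a-1/2<1/r$.

{\bf Case 2: $\delta<\beta$.} For $a<p$ close to $p$ we have $e(a,q)=1/r$. So \eqref{strong} with $b=q$ and $v=p$ gives a bound independent of $N$.

{\bf Case 3: $\delta=\beta$.} Here $\Sigma_N\approx\log N$. For a small fixed $c>0$ let
$$\frac1a=\frac1p+\frac c{\log N},\qquad\frac1b=\frac1q+\frac c{\log N}.$$
Then $a<p<b<q$ and $1/a-1/b=e(a,b)=1/r$. By \eqref{strong} and \eqref{fsecond},
$$\|\{T_kf_k''\}\|_{L^p(\ell^q)}\le\|\{T_kf_k''\}\|_{L^p(\ell^b)}\lesssim(\log N)^\delta N^{c/\log N}\|G\|_p\lesssim(\log N)^\delta\|G\|_p.$$
Again we conclude with \eqref{fprime}.

{\bf Case 4: $\delta>\beta=1/r$.} Here $\Sigma_N^\delta\approx N^{\delta-1/r}$. Let $a$ be close to $p$, on either side, and let $1/b=1/a-1/r$. Then $a<b<q$ and $e(a,b)=1/r$. From \eqref{weak}, \eqref{fprime}, and \eqref{fsecond} we get
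$$\|\{T_kf_k\}\|_{L^{a,\infty}(\ell^q)}\lesssim N^{1/a-1/r-1/q}\|G\|_a.$$
Apply this to $f_k=\Psi_k*g_k$, for which $S_kf_k\lesssim\MM g_k$. By the Fefferman-Stein inequality, the map $\{g_k\}\mapsto\{T_k(\Psi_k*g_k)\}$ is of weak type $(a,a)$ on $\ell^q$-valued functions, with constant $O(N^{1/a-1/r-1/q})$. Marcinkiewicz interpolation between two values $a_0<p<a_1$ shows that its norm on $L^p(\ell^q)$ is $O(N^{\delta-1/r})$. It remains to note that $\Psi_k*f_k=f_k$ for $f_k\in\EE(A2^k)$.
\end{proof}

Now assume \eqref{wcond} and $\sum_jw_j\alpha_{k,j}\le1$ for all $k$. For $i\ge0$ let $I_i:=\{j\ge0:2^i\le\Sigma_j<2^{i+1}\}$. We consider only nonempty $I_i$, and put
$$\omega_i:=1/w_{\min I_i},\qquad\theta_{k,i}:=\sum_{j\in I_i}w_j\alpha_{k,j},\qquad U_{k,i}:=\frac1{\omega_i\theta_{k,i}}\sum_{j\in I_i}T_{k,j},$$
with $U_{k,i}:=0$ if $\theta_{k,i}=0$. Since $\sum_{j\in I_i}\alpha_{k,j}\le\omega_i\theta_{k,i}$, Proposition \ref{trunc} bounds the family $\{U_{k,i}\}_k$ by $C2^{i\delta}$. Since $T_k=\sum_i\theta_{k,i}\omega_iU_{k,i}$ and $\sum_i\theta_{k,i}\le1$, convexity gives
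$$|T_kf_k|\le\big\|\{\omega_iU_{k,i}(\theta_{k,i}^{1/q}f_k)\}_i\big\|_{\ell^q}.$$
Using $\ell^p\subset\ell^q$ in the index $i$, and then H\"older's inequality with $1/p=\delta+1/q$, we obtain
\begin{align*}
\|\{T_kf_k\}\|_{p,q}^p&\le\sum_i\omega_i^p\big\|\{U_{k,i}(\theta_{k,i}^{1/q}f_k)\}_k\big\|_{p,q}^p\\
&\lesssim\int\sum_i(2^{i\delta}\omega_i)^p\big\|\{\theta_{k,i}^{1/q}f_k(x)\}_k\big\|_{\ell^q}^pdx\le\Big(\sum_i2^i\omega_i^{1/\delta}\Big)^{\delta p}\|\{f_k\}\|_{p,q}^p.
\end{align*}
The increments of $\Sigma_j$ are at most $1$. Hence, if $i\ge2$ and $I_i\ne\emptyset$, then $\sum_{j\in I_{i-1}}(1+j)^{-\beta/\delta}\ge2^{i-2}$. Also $\omega_i\le1/w_j$ for $j\in I_{i-1}$, and $\omega_0,\omega_1\le1/w_0$. Therefore $\sum_i2^i\omega_i^{1/\delta}$ is bounded by a constant times the series in \eqref{wcond}. This proves the sufficiency.

\section{Proof of Theorem \ref{besov}: sufficiency}\label{besovsec}

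Suppose first that $\rho=1$, $p\ne q$, and $s_2\ge s_1$. The additional condition in (3) says that $\beta>\delta$, so (3) is Theorem \ref{weighted} with $w\equiv1$. Case (1) follows from the same theorem with $w_j=2^{\epsilon j}$.

For the other parameters, (1) follows from (2) or (3) by embedding. So we assume from now on that $s=\max(s_1,s_2)$ and $\|\{\alpha_{k,j}\}_j\|_{\ell^u}\le1$, where $u=t$ if $s_1>s_2$ and $u=\rho$ otherwise.

\subsection{Estimates for one frequency and the case $p=q$}
Let $\rho<1$. Then $u=t=\rho$ and $s=d/\rho-d+d\max(1/r,1/2)$. By \eqref{vv} with $v=1$,
\begin{equation}\label{L1}
\|K_{k,j}\|_1\lesssim2^{-jd(1/\rho-1)}\alpha_{k,j}.
\end{equation}
If $\kappa_z$ is the integral of $|K_{0,j}|$ over $z+[0,1)^d$, then
$$S_0T_{0,j}h\le\sum_{z\in\zz^d}\kappa_z\sum_{z'\in\{0,1\}^d}S_0h(\cdot-z-z').$$
Only $O(2^{jd})$ of the $\kappa_z$ are nonzero. Hence, by the $\min(1,v)$-triangle inequality, H\"older's inequality, and scaling,
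\begin{equation}\label{small}
\|S_kT_{k,j}h\|_v\lesssim2^{-jd(1/\rho-1/\min(1,v))}\alpha_{k,j}\|S_kh\|_v,\qquad\rho\le v\le\infty.
\end{equation}

Next let $\rho=1$ and $s_1>s_2$, so that $1\le t<2$ and $1/r<1/t-1/2$. With $a$ as in Lemma \ref{keytwo}, we have $\sum_{Q\in\DD_0}\|(\vartheta*h)\one_Q\|_a^t\lesssim\|h\|_t^t$. Applying that lemma to $\nu_j=\mu_{k,j}$ and $\vartheta*h$, and scaling, we see that $\sum_{j\le l}T_{k,j}$ is bounded on $L^t$, uniformly in $k$ and $l$. By duality and interpolation,
\begin{equation}\label{flat}
\Big\|\sum_{j\le l}T_{k,j}h\Big\|_v\lesssim\|h\|_v,\qquad t\le v\le t'.
\end{equation}

The case $p=q$ is now immediate. If $\rho<1$, use \eqref{small} with $v=\rho$ and \eqref{peetre}. If $\rho=1$, use \eqref{flat} when $s_1>s_2$ and \eqref{vv} when $s_1\le s_2$.

\subsection{The case $p<q$}\label{plessq}
Here $\rho<1$ or $s_1>s_2$. We claim that for some $\epsilon>0$, all $l\ge0$, and all bounded $h$,
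\begin{align}
\Big\|\sum_{j\le l}T_{k,j}h\Big\|_q&\lesssim\|S_kh\|_q,\label{near}\\
\Big\|\sum_{j>l}T_{k,j}h\Big\|_p&\lesssim2^{-\epsilon l}\|S_{k-l}h\|_p.\label{far}
\end{align}

Suppose that $\rho=p<1$. Then \eqref{near} follows from \eqref{small}, which decays geometrically in $j$ for $v=q$. If $Q\in\DD_{k-l}$ and $j>l$, then $T_{k,j}(h\one_Q)$ is supported in a set of measure $O(2^{(j-k)d})$. By H\"older's inequality and \eqref{L1},
$$\|T_{k,j}(h\one_Q)\|_p\lesssim2^{(j-k)d(1/p-1)}\|K_{k,j}\|_1|Q|\sup_Q|h|\lesssim\alpha_{k,j}2^{-ld(1/p-1)}|Q|^{1/p}\sup_Q|h|.$$
Summing the $p$-th powers over $Q$ and $j$ gives \eqref{far}.

Suppose that $\rho=1$ and $s_1>s_2$. Then $t\le p<q\le t'$, and \eqref{near} follows from \eqref{flat}. If $p>t$, then $|d/p-d/2|<s$, and \eqref{far} follows from \eqref{vv}. If $p=t$, we scale to $k=0$ and apply Lemma \ref{keytwo} with $\nu_j=\wh\vartheta\mu_{0,j}$ for $j>l$. This gives \eqref{far}, because $a>t$ and
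$$\Big(\sum_{Q\in\DD_{-l}}\|h\one_Q\|_a^t\Big)^{1/t}\le2^{-ld(1/t-1/a)}\|S_{-l}h\|_t.$$

Now apply Lemma \ref{atoms} and write
$$T_kf_k=\sum_{W\in\WW}F_k^W+\sum_{l\ge0}\sum_{j>l}T_{k,j}h_{k,l},$$
where
$$F_k^W:=\sum_{j\le k-n(W)}T_{k,j}f_k^W,\qquad h_{k,l}:=\sum_{W\in\WW\cap\DD_{k-l}}f_k^W.$$
Each $F^W$ is supported in $3W$, and $\|F^W\|_{L^q(\ell^q)}\lesssim\lambda_W|W|^{1/q}$ by \eqref{near}. So Lemma \ref{blocks} bounds the first sum by $C\|G\|_p$. For fixed $l$, \eqref{far} gives
$$\sum_k\Big\|\sum_{j>l}T_{k,j}h_{k,l}\Big\|_p^p\lesssim2^{-\epsilon lp}\sum_k\sum_{W\in\WW\cap\DD_{k-l}}\lambda_W^p|W|\lesssim2^{-\epsilon lp}\|G\|_p^p.$$
Since $\ell^p\subset\ell^q$, we can sum over $l$ and conclude with \eqref{peetre}.

\subsection{The case $q<p$}
If $q\ge1$, the result follows from Section \ref{plessq} and Lemma \ref{duality}. Let $\rho=q<1$, and put
$$v:=p/q>1,\qquad h_k:=(S_kT_kf_k)^q,\qquad E_{k,l}:=\sum_{j>l}(S_kT_{k,j}f_k)^q.$$
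Since $q<\min(1,p)$, \eqref{small} shows that for some $\epsilon>0$,
\begin{equation}\label{Ekl}
\|E_{k,l}\|_v\lesssim2^{-\epsilon l}\|S_kf_k\|_p^q.
\end{equation}
Let $P\in\DD_n$ and $k\ge n$. For $j\le k-n$ we have $T_{k,j}f_k=T_{k,j}(f_k\one_{3P})$ on $P$. Using \eqref{small} in $L^q$ and $\sum_j\alpha_{k,j}^q\le1$, we get
\begin{equation}\label{carleson}
\frac1{|P|}\int_P\sum_{k\ge n}h_k\lesssim\frac1{|P|}\int_{3P}\sum_{k\ge n}(S_kf_k)^q+\sum_{l\ge0}\frac1{|P|}\int_PE_{n+l,l}.
\end{equation}
For $p=\infty$, the desired estimate follows from \eqref{carleson}, \eqref{Ekl}, \eqref{peetre}, and \eqref{sup}.

Let $p<\infty$, and let $\mathcal C(x)$ be the supremum of the left side of \eqref{carleson} over all dyadic $P\ni x$. With $G=\|\{S_kf_k\}\|_{\ell^q}$ we have
$$\mathcal C\lesssim\MM(G^q)+\sum_{l\ge0}\Big(\sum_k(\MM E_{k,l})^v\Big)^{1/v}.$$
By \eqref{Ekl} and $\ell^q\subset\ell^p$, this yields $\|\mathcal C\|_v\lesssim\|G\|_p^q$. We finish with an argument of Garsia \cite{Ga}. Let $H_n:=\sum_{k\le n}h_k$ and $H:=\sum_kh_k\in L^v$. Then
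$$H^v\le v\sum_kh_kH_k^{v-1}=v\sum_n\big(H_n^{v-1}-H_{n-1}^{v-1}\big)\sum_{k\ge n}h_k.$$
The difference in parentheses is nonnegative and constant on each cube of $\DD_n$. Hence $\int H^v\le v\int H^{v-1}\mathcal C$, and so $\|H\|_v\le v\|\mathcal C\|_v$. Thus $\|\{T_kf_k\}\|_{p,q}\lesssim\|G\|_p$, and \eqref{peetre} completes the proof.

\section{Proof of Theorems \ref{besov} and \ref{weighted}: necessity}\label{necsec}

\subsection{A necessary condition for one kernel}
For $q<p<\infty$, the $L^q$ bound in the next lemma is due to Christ and Seeger \cite{CS}. We give a proof that includes $p=\infty$.

\begin{lemma}\label{kernel}
If $X$ is $(p,q)$-admissible, then $|\wh K(0)|+\|K\|_t\lesssim_A\|\wh K\|_X$ for all Schwartz functions $K\in\EE(A)$.
\end{lemma}

\begin{proof}
For bounded $F$ and every $M$ we have, as $\epsilon\to0$,
\begin{equation}\label{slow}
K*\big(\zeta(\epsilon\cdot)F\big)(x)=\zeta(\epsilon x)\,K*F(x)+O\big(\epsilon(1+\epsilon|x|)^{-M}\big).
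\end{equation}
If only $f_0$ is nonzero, then \eqref{main} says that $\|K*f_0\|_p\lesssim\|\wh K\|_X\|f_0\|_p$. Taking $f_0=\zeta(\epsilon\cdot)$ and $f_0=\Psi$ bounds $|\wh K(0)|$ and $\|K\|_p$. In view of Lemma \ref{duality}, it remains to bound $\|K\|_q$ when $q<p$.

Let $R=2^n$ be large and $L:=R^d$. Put $F:=\sum_{z\in R\zz^d}\Psi(\cdot-z)$ and $H:=(S_0F)^q$. The function $H$ is $R\zz^d$-periodic and constant on the cubes of $\DD_0$. It is bounded uniformly in $R$, and its mean is $O(1/L)$. For $k=in$, $1\le i\le L$, we test \eqref{main} with
$$m_k:=\wh K(2^{-k}\cdot),\qquad f_k(x):=\zeta(\epsilon x)F(R^ix),$$
all other terms being zero. Since $K*F=\sum_{z\in R\zz^d}K(\cdot-z)$ is periodic,
$$J_R:=\int_{[-R/2,R/2)^d}|K*F|^q=\int_{[0,1)^d}\sum_{i=1}^L|K*F(R^ix)|^qdx.$$

On $[0,1)^d$ the function $H(R^ix)$ depends only on the $i$-th digits of the coordinates of $x$ in base $R$. These functions are therefore independent, and
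$$\int_{[0,1)^d}\exp\Big(\sum_{i=1}^LH(R^ix)\Big)dx\le(1+C/L)^L\lesssim1.$$
If $p<\infty$, we multiply \eqref{main} by $\epsilon^{d/p}$ and let $\epsilon\to0$. By \eqref{slow}, periodicity, and H\"older's inequality on $[0,1)^d$, we obtain
$$J_R^{1/q}\lesssim\|\wh K\|_X\Big\|\sum_iH(R^i\cdot)\Big\|_{L^{p/q}([0,1)^d)}^{1/q}\lesssim\|\wh K\|_X.$$

If $p=\infty$, then $\|\{f_k\}\|_{\infty,q}\lesssim1$. Indeed, the mean of $H(R^i\cdot)$ over a dyadic cube $P$ is $O(1/L)$ if $\ell(P)\ge R^{1-i}$, and at most one $i$ satisfies $R^{-i}\le\ell(P)<R^{1-i}$. Taking $P=[0,1)^d$ on the left of \eqref{main} and letting $\epsilon\to0$, we again get $J_R^{1/q}\lesssim\|\wh K\|_X$.

As $R\to\infty$ we have $K*F\to K$ pointwise, and Fatou's lemma gives the result.
\end{proof}

\subsection{Construction of examples}\label{examples}
Take $A=\sqrt d$ and define $\eta\in\EE(A)$ by $\wh\eta=\wh\zeta/\wh\vartheta$. For a trigonometric polynomial $P(\xi)=\sum_{z\in\zz^d}c_P(z)e^{-2\pi i\langle z,\xi\rangle}$, the function $(\wh\zeta P)^\vee$ equals $c_P$ on $\zz^d$. If $c_P$ is supported where $|z|\approx R$, with $R\ge1$, then $(\wh\vartheta P)^\vee$ is supported where $|x|\approx R$. Also $\|\wh\vartheta P\|_v\lesssim\|P\|_{L^v(\mathbb T^d)}$ for $1\le v\le\infty$.

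For $j\ge1$ let $\Lambda_j:=\zz^d\cap[2^j,2^{j+1})^d$. We use three families of polynomials $P_j$. Within each family the spectra are pairwise disjoint and lie in $\{|z|\approx R_j\}$.
\begin{enumerate}
\item[(a)] \emph{Exponentials.} $P_j(\xi)=e^{-2\pi i\langle z_j,\xi\rangle}$, where $\{z_j\}$ enumerates $\zz^d\setminus\{0\}$ by increasing length. Here $R_j=j^{1/d}$.
\item[(b)] \emph{Fej\'er polynomials.}
$$P_j(\xi)=\prod_{i=1}^d2^{1-j}e^{-2\pi\sqrt{-1}\,2^j\xi_i}\Big(\sum_{0\le n<2^{j-1}}e^{-2\pi\sqrt{-1}\,n\xi_i}\Big)^2.$$
The coefficients are supported in $\Lambda_j$, lie in $[0,1]$, and have sum $2^{(j-1)d}$. Here $R_j=2^j$ and $\|P_j\|_{L^v(\mathbb T^d)}\le2^{jd(1-1/v)}$.
\item[(c)] \emph{Rudin-Shapiro polynomials.} By taking tensor products in \cite{Ru}, we get $P_j$ with coefficients $\pm1$ on $\Lambda_j$ and $0$ elsewhere, such that $\|P_j\|_\infty\lesssim2^{jd/2}$. Here $R_j=2^j$.
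\end{enumerate}

{\bf Step 1.} Suppose that $B_r^{s,u}$ is admissible. Let $P=\sum_j\lambda_jP_j$ be a finite sum with $\lambda_j\ge0$ and $P_j$ from (b) or (c), and let $\wh K=\wh\zeta P=\wh\eta\,\wh\vartheta P$. We have $\|c_P\|_t\le\|S_0K\|_t\lesssim\|K\|_t$ and $\wh K(0)=P(0)$. So Lemma \ref{kernel} and \eqref{cutoff} give
$$|P(0)|+\|c_P\|_t\lesssim\big\|\{2^{js}\lambda_j\|P_j\|_{L^r(\mathbb T^d)}\}\big\|_{\ell^u}.$$
For the family (c) this yields
$$\|\{2^{jd/t}\lambda_j\}\|_{\ell^t}\lesssim\|\{2^{j(s+d/2)}\lambda_j\}\|_{\ell^u}.$$
For the family (b) we use $P(0)$ if $\rho=1$, and $t=\rho$ if $\rho<1$, to get
$$\|\{2^{jd/\rho}\lambda_j\}\|_{\ell^\rho}\lesssim\|\{2^{j(s+d-d/r)}\lambda_j\}\|_{\ell^u}.$$
Consequently,
\begin{equation}\label{basicnec}
s\ge\max(s_1,s_2),\qquad u\le t\ \text{ if }s=s_1,\qquad u\le\rho\ \text{ if }s=s_2.
\end{equation}

{\bf Step 2.} Let $1\le p<q\le\infty$ and let $X$ be admissible. Take one of the three families, and suppose that $B_k\ge\|(\wh\vartheta P_k)(2^k\cdot)\|_X$ for $k\ge1$. We claim that
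\begin{equation}\label{seqnec}
\big\{\|c_{P_k}\|_p/B_k\big\}_{k\ge1}\in\ell^{1/\delta}.
\end{equation}
Let $m_k:=\wh\vartheta P_k/B_k$ and $f_k:=\lambda_k\eta$ for finitely many scalars $\lambda_k$. Then $g_k:=T_{m_k}f_k$ equals $\lambda_kc_{P_k}/B_k$ on $\zz^d$. Since $g_k=\Psi*g_k$ for every $k$, Minkowski's and Young's inequalities show that the $\ell^p(\zz^d;\ell^q)$ norm of $\{g_k(z)\}$ is at most $C\|\{g_k\}\|_{p,q}$. The sequences $c_{P_k}$ have disjoint supports, so \eqref{main} implies
$$\big\|\{\lambda_k\|c_{P_k}\|_p/B_k\}\big\|_{\ell^p}\lesssim\|\{\lambda_k\}\|_{\ell^q}.$$
The converse of H\"older's inequality gives \eqref{seqnec}.

{\bf Step 3.} We prove the necessity of \eqref{wcond}. By Lemma \ref{duality} we may assume $p<q$. The inverse Fourier transform of $(\wh\vartheta P_k)(2^k\cdot)$ is supported where $|x|\approx2^kR_k$, and $2^kR_k\lesssim2^{2k}$. Hence for $X=B_r^{d/r,u}(w)$ we may take
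\begin{equation}\label{Bk}
B_k=Cw_{2k}R_k^{d/r}\|P_k\|_{L^r(\mathbb T^d)}.
\end{equation}
With the family (a), \eqref{seqnec} says that $\{k^{-1/r}/w_{2k}\}\in\ell^{1/\delta}$. This settles the case $\beta=1/r$, because $w$ is monotone.

If $\beta=0$, then $p=1$ or $1/p-1/2=1/r$; the possibility $1/2-1/p=1/r$ is excluded by $q>p$ and \eqref{range}. We use the family (b) in the first case and (c) in the second. In both cases $\|c_{P_k}\|_p\approx2^{kd/p}$ and $B_k\lesssim w_{2k}2^{kd/p}$. Therefore $\{1/w_{2k}\}\in\ell^{1/\delta}$, which is \eqref{wcond}.

This completes the proof of Theorem \ref{weighted}. The necessity in Theorem \ref{besov} follows from \eqref{basicnec} and from Theorem \ref{weighted} with $w\equiv1$.

\section{Proof of Theorem \ref{lorentz} and the corollaries}\label{lastsec}

\subsection{Sufficiency in Theorem \ref{lorentz} and Corollary \ref{logcor}}
Let $r_1>r$ be close to $r$, and put $\tilde s:=s-d/r+d/r_1$. Then $\tilde s-s_2(r_1)=s-s_2(r)$, and all the strict inequalities in Theorem \ref{lorentz} persist for $\tilde s$. So $B_{r_1}^{\tilde s,u}$ satisfies (1) or (3) of Theorem \ref{besov}, and $L_s^{r,u}$ is admissible by \eqref{FrJa}.

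In Corollary \ref{logcor} we have $d/r>s_1$. Thus $\beta$ depends continuously on $r$ there, and $\gamma>\delta-\beta$ remains true for $r_1$ close to $r$. The weight $w_j=(1+j)^\gamma$ then satisfies \eqref{wcond} for $r_1$, and \eqref{logemb} applies.

\subsection{Necessity in Theorem \ref{lorentz} and Corollary \ref{logcor}}
Let $L_s^{r,u}$ be admissible. By \eqref{FrJa}, so is $B_{r_0}^{s-d/r+d/r_0,u}$ for every $1\le r_0<r$. Applying \eqref{basicnec} and letting $r_0\to r$, we see that $s\ge\max(s_1,s_2)$, and that $u\le\rho$ if $s=s_2$.

Suppose that $s=s_1$. Then $s_1\ge s_2>0$, so $t<2$. The inequality \eqref{main} involves $m_k(2^k\cdot)$ only on a fixed ball. By \eqref{local}, $B_{r_1}^{s_1,2}$ would then be admissible for large $r_1$, contrary to \eqref{basicnec}. Hence $s>s_1$.

It remains to consider $\rho=1$, $p\ne q$, and $s=d/r>s_1$. By duality we may assume $p<q$. Let $X=L_s^{r,u}$, with $\gamma:=0$, or $X=L_s^{r,1}(\log L)^\gamma$. Put
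$$g_k:=(I-\Delta)^{s/2}\big[(\wh\vartheta P_k)(2^k\cdot)\big].$$
By the support property of Section \ref{examples},
$$\|g_k\|_v\lesssim(2^kR_k)^s2^{-kd/v}\|P_k\|_{L^v(\mathbb T^d)},\qquad v=1,\infty.$$
Consequently $g_k^*(y)\lesssim D_k2^{Jd/r}\min(1,2^{-Jd}/y)$, where $(D_k,J)=(k^{1/r},k)$ for the family (a) and $(D_k,J)=(2^{kd},2k)$ for the family (b). Since $r>1$, integration shows that we may take $B_k=Ck^\gamma D_k$ in \eqref{seqnec}.

We use (a) if $p>1$ and (b) if $p=1$. In either case \eqref{seqnec} says that $\{k^{-\beta-\gamma}\}\in\ell^{1/\delta}$, that is, $\gamma>\delta-\beta$. This is the condition in Corollary \ref{logcor}. For $\gamma=0$ it is condition (iii) of Theorem \ref{lorentz}.

\subsection{Proof of Corollary \ref{TLcor}}
If $X$ is admissible, apply \eqref{main} to $m_k=m\wh{\phi_k}$ and $f_k=2^{\alpha k}(\phi_{k-1}+\phi_k+\phi_{k+1})*f$. When $p=\infty$, the shift of the index is harmless by \eqref{sup}.

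Conversely, let $A=1/16$. Choose $\chi_0\in C_c^\infty$ supported in $\{|\xi|<1/4\}$ and equal to $1$ near $\{|\xi|\le1/8\}$, and let $e_1=(1,0,\dots,0)$. Given finite sequences $\{m_k\}$ and $f_k\in\EE(A2^k)$, put
$$m(\xi):=\sum_km_k(\xi-2^ke_1)\chi_0(2^{-k}\xi-e_1),\qquad f(x):=\sum_k2^{-\alpha k}e^{2\pi i2^kx_1}f_k(x).$$
On the ball $\{|\xi-2^ke_1|<2^{k-2}\}$ we have $\wh{\phi_k}=1$ and $\wh{\phi_l}=0$ for $l\ne k$. Therefore
$$2^{\alpha k}|\phi_k*f|=|f_k|,\qquad2^{\alpha k}|\phi_k*T_mf|=|T_{m_k}f_k|,\qquad m(2^l\cdot)\wh\phi=\big(\chi_0m_l(2^l\cdot)\big)(\cdot-e_1).$$
By \eqref{cutoff}, the estimate for $T_m$ implies \eqref{main} for $A=1/16$, and hence for every $A$.

\appendix
\section{Proof of (\ref{logemb})}

Let $s=d/r$ and $g=(I-\Delta)^{s/2}m$. Write $g=\sum_{J\in\zz}g_J$, where $g_J$ is the restriction of $g$ to the set $\{g^*(2^{(1-J)d})<|g|\le g^*(2^{-Jd})\}$. This set has measure at most $2^{(1-J)d}$. For $1\le v\le r_1$, Young's inequality gives
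\begin{align*}
2^{jd/r_1}\big\|\Delta_j(I-\Delta)^{-s/2}g_J\big\|_{r_1}&\lesssim2^{jd(1/v-1/r)}\|g_J\|_v\\
&\lesssim2^{(j-J)d(1/v-1/r)}\,2^{-Jd/r}g^*(2^{-Jd}).
\end{align*}
Take $v=1$ for $j\le J$ and $v=r_1$ for $j>J$. The first factor in the last line is then at most $2^{-\epsilon|j-J|}$ for some $\epsilon>0$. Multiplying by $(1+j)^\gamma$ and summing over $j$ and $J$, we obtain
$$\|m\|_{B_{r_1}^{d/r_1,1}(w)}\lesssim\sum_{J\in\zz}\big(1+\max(J,0)\big)^\gamma2^{-Jd/r}g^*(2^{-Jd})\lesssim\|m\|_{L_s^{r,1}(\log L)^\gamma}.$$

\end{document}
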